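\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\la}{\lambda}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Undecidability of Alder-type inequalities]{Undecidability of Alder-type inequalities\\ for integer partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that no algorithm can decide whether, for every $n$, the partitions of $n$ obeying given difference conditions are at least as numerous as those with parts congruent to $\pm1$ modulo $d+3$. The conditions bound the gaps between consecutive parts according to their residues and restrict the two extreme parts. The result holds for each fixed $d\geq1$, and more generally for each nontrivial periodic set of parts. In particular, some true inequalities of Alder's type are unprovable. When size is replaced by perimeter, comparing two sets of difference conditions is shown to be equivalent to the Positivity Problem for linear recurrences. When size and perimeter are restricted together, the comparison is undecidable already for colored partitions defined by a matrix of finite minimal differences.
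\end{abstract}

\maketitle

\section{Introduction}

A {\em partition} of size $n$ is a finite list $\la_1\geq\la_2\geq\cdots\geq\la_\ell$ of positive integers, its {\em parts}, whose sum $|\la|$ equals $n$. Its {\em perimeter} is
$$
\Gamma(\la)=\la_1+\ell-1,
$$
and $\Hn$ stands for the set of partitions of perimeter $n$. Given a set $S$ of positive integers, we write $p_S(n)$ for the number of partitions of $n$ with all parts in $S$. The set $S$ is {\em periodic} if it consists of the positive integers in certain residue classes to a fixed modulus.

Euler's theorem on distinct and odd parts and the first Rogers--Ramanujan identity each match a condition on differences with a condition on residues. In 1956, Alder~\cite{Al} asked whether they are the first two members of a family of inequalities. The answer took three papers~\cite{An71,Yee,AJL} and more than fifty years.

\begin{theorem}[Andrews, Yee, Alfes--Jameson--Lemke Oliver]\label{thm:alder}
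For all $d,n\geq1$, the partitions of $n$ whose parts differ by at least $d$ are at least as numerous as those whose parts are congruent to $\pm1$ modulo $d+3$.
\end{theorem}

Many further inequalities of this kind have been conjectured or proved~\cite{KP,KK,DKST,CKK,SS}. The proofs use injections designed for the case at hand, or effective asymptotics followed by a computation. A parallel theory for the perimeter starts from the next identity, due to Straub~\cite{Str} for $d=1$ and to Fu and Tang~\cite{FT} in general.

\begin{theorem}[Straub, Fu--Tang]\label{thm:FT}
For all $d,n\geq1$, the partitions in $\Hn$ whose parts differ by at least $d$ are equinumerous with those whose parts are congruent to $1$ modulo $d+1$.
\end{theorem}

Lin, Xiong and Yan~\cite{LXY} extended Theorem~\ref{thm:FT} to an inequality between two statistics and pointed out its resemblance to Alder's. Other perimeter inequalities appear in~\cite{CHSS,Cu}.

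In this paper we ask whether there is a general method for settling inequalities such as Alder's, and we show that for the size there is none.

We first specify the difference conditions. A {\em gap system} $\G$ consists of a modulus $M$, intervals of integers $I(a,b)\subseteq[0,\infty)$ and $I(a)\subseteq[1,\infty)$ for $a,b\in\Z/M\Z$, and a set $R\subseteq\Z/M\Z$. The intervals may be empty or unbounded. A nonempty partition $\la$ is {\em admissible} if
$$
\la_i-\la_{i+1}\in I(\la_i,\la_{i+1})\quad(1\leq i<\ell),\qquad \la_\ell\in I(\la_\ell),\qquad (\la_1\bmod M)\in R,
$$
where the arguments of $I$ are read modulo $M$. Let $q_\G(n)$ (resp.~$h_\G(n)$) count the admissible partitions of size $n$ (resp.~perimeter $n$). All four families in Theorems~\ref{thm:alder} and~\ref{thm:FT} are given by gap systems. So are the difference sides of the theorems of Schur, G\"ollnitz--Gordon and Capparelli.

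Our main result turns an arbitrary Diophantine equation into an inequality with a prescribed product side.

\begin{theorem}\label{thm:main}
Fix a nonempty periodic set $S$ that does not contain every positive integer. From any polynomial $P\in\Z[y_1,\ldots,y_r]$ one can compute a gap system $\G$ with the following properties.
\begin{enumerate}
\item If $P$ has no zero in $\Z^r$, then $q_\G(n)\geq p_S(n)$ for all $n\geq1$.
\item If $P$ has a zero in $\Z^r$, then $q_\G(n)<p_S(n)$ for infinitely many $n$.
\end{enumerate}
The statement remains true with both inequalities reversed.
\end{theorem}

The hypothesis on $S$ is sharp. For $S=\emptyset$ the inequality in (1) always holds, and for $S=\{1,2,3,\ldots\}$ it says that $\G$ excludes nothing, which can be read off from $\G$.

By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, no algorithm decides whether a polynomial with integer coefficients has an integer zero. This has the following consequences.

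\begin{cor}\label{cor:main}
Fix $S$ as in Theorem~\ref{thm:main}, for instance the positive integers congruent to $\pm1$ modulo $d+3$, and consider the assertion
\begin{equation}\label{eq:alder}
q_\G(n)\geq p_S(n)\quad\text{for all }n\geq1.
\end{equation}
\begin{enumerate}
\item No algorithm decides, given $\G$, whether~\eqref{eq:alder} is true. This remains so if ``all $n\geq1$'' is replaced by ``all sufficiently large $n$''.
\item When~\eqref{eq:alder} is false, its least counterexample is not bounded by any computable function of $\G$.
\item If ZFC is consistent, then for some $\G$ the assertion~\eqref{eq:alder} is true but has no proof in ZFC.
\item For some effectively constructible $\G$, the assertion~\eqref{eq:alder} is equivalent to the Riemann hypothesis.
\end{enumerate}
\end{cor}

If both sides may vary, then upper bounds on the gaps and conditions on the largest part are unnecessary. Call $\G$ a {\em minimal-difference system} if $R=\Z/M\Z$ and all its nonempty intervals are unbounded. Such a system is just a table of lower bounds, some of which may be $\infty$.

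\begin{theorem}\label{thm:min}
No algorithm decides, given minimal-difference systems $\G_+$ and $\G_-$, whether $q_{\G_+}(n)\geq q_{\G_-}(n)$ for all $n\geq1$.
\end{theorem}

The perimeter leads to a different and classical question. The {\em Positivity Problem} asks for an algorithm that decides whether all terms of a given integer linear recurrence sequence are nonnegative. Ouaknine and Worrell~\cite{OW} solved it for recurrences of order at most five, and to our knowledge it is open in general.

\begin{theorem}\label{thm:per}
Given gap systems $\G_+$ and $\G_-$, one can decide whether $h_{\G_+}(n)=h_{\G_-}(n)$ for all $n\geq1$. Deciding whether $h_{\G_+}(n)\geq h_{\G_-}(n)$ for all $n\geq1$ is Turing equivalent to the Positivity Problem.
\end{theorem}

Our last result treats size and perimeter together, in the setting of the weighted words of Alladi and Gordon~\cite{AG}. Take a finite set of colors, and an integer matrix $E$ and an integer vector $b$ indexed by these colors. Suppose that all entries of $E$ and $b$ lie between $L$ and $2L$ for some $L\geq1$. Let $q_{E,b}(n,h)$ count the partitions $\la$ with $|\la|=n$ and $\Gamma(\la)\leq h$, equipped with colors $c_1,\ldots,c_\ell$ such that
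$$
\la_i-\la_{i+1}\geq E(c_i,c_{i+1})\quad(1\leq i<\ell)\qquad\text{and}\qquad\la_\ell\geq b(c_\ell).
$$
These conditions survive the deletion of parts, so they define colored versions of Andrews' partition ideals~\cite{An74}. The two families compared below differ only in the bound on the smallest part, as do the two Rogers--Ramanujan families.

\begin{theorem}\label{thm:joint}
No algorithm decides, given $E$, $b_+$ and $b_-$ as above, whether
$$
q_{E,b_+}(n,h)\geq q_{E,b_-}(n,h)\quad\text{for all }n,h\geq1.
$$
\end{theorem}

We know of no earlier undecidability theorem for partition inequalities. The closest results elsewhere in combinatorics are those of Hatami and Norine~\cite{HN} on subgraph densities and of Garrabrant and Pak~\cite{GP} on permutation patterns. It is classical that weighted automata evaluate polynomials, and that positivity of rational series in several noncommuting variables is therefore undecidable~\cite{SaSo}. Automata were applied to partition ideals by Takigiku and Tsuchioka~\cite{TT}.

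The obstacle here is that a partition function has only one argument, so many tuples of unknowns contribute to the same coefficient. We overcome it by writing $n$ as a sum of triangular numbers, with weights that make the greedy representation outweigh all the others.

That argument occupies Section~\ref{sec:2}. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:3}, and Theorems~\ref{thm:min}--\ref{thm:joint} in Section~\ref{sec:4}. Section~\ref{sec:5} records what remains open.

\section{From polynomial equations to partitions}\label{sec:2}

Fix $P\in\Z[y_1,\ldots,y_r]$ with $r\geq1$, and put $N=r+1$. All the objects constructed from $P$ in this paper are computable from it.

\subsection{A sum over triangular numbers}
Write $T(k)=k(k+1)/2$. We will use repeatedly the identity
\begin{equation}\label{eq:T}
T(u+v)=T(u)+T(v)+uv.
\end{equation}
Let
$$
X=\{(x_0,\ldots,x_N)\in\Z^{N+1}: x_0\geq x_1\geq\cdots\geq x_N\geq0,\ x_0\geq1\},
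$$
and for $x\in X$ set $|x|=x_0+\cdots+x_N$. Define
$$
F(x)=2P(x_1-x_2^4,\,x_2-x_3^4,\,\ldots,\,x_{N-1}-x_N^4)^2-1,\qquad w(x)=2^{(N+1)x_0-|x|}F(x).
$$

\begin{prop}\label{prop:key}
Let $\mu\geq1$ and $\kappa\geq0$ be integers, and let $f$ be a weakly increasing integer-valued function on the positive integers. Put
$$
\nu(x)=f(x_0)+\mu\sum_{i=0}^NT(x_i+\kappa)\qquad\text{and}\qquad\theta(n)=\sum_{x\in X,\ \nu(x)=n}w(x).
$$
If $P$ has no integer zero, then every $w(x)$ is positive, so $\theta(n)\geq0$ for all $n$. Otherwise $\theta(n)<0$ for infinitely many $n$.
\end{prop}

\begin{proof}
The first assertion is clear. Suppose that $P(y)=0$ with $y\in\Z^r$. For a large integer $t$, define
$$
a_N=t,\qquad a_i=a_{i+1}^4+y_i\quad(1\leq i<N),\qquad a_0=a_1^4.
$$
Then $a=(a_0,\ldots,a_N)$ belongs to $X$ and $F(a)=-1$. We claim that, once $t$ is large enough, every $x\in X$ with $x\neq a$ and $\nu(x)=\nu(a)$ satisfies
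\begin{equation}\label{eq:claim}
x_0\leq a_0\qquad\text{and}\qquad|x|\geq|a|+t.
\end{equation}

Let $i$ be the least index with $x_i\neq a_i$. Since $\nu$ is strictly increasing in $x_N$, we have $i<N$. Put
$$
u=x_i+\kappa,\qquad v=\sum_{j>i}(x_j+\kappa),\qquad \alpha=a_i+\kappa,\qquad\beta=\sum_{j>i}(a_j+\kappa).
$$
As $t\to\infty$, we have $\alpha\sim a_{i+1}^4$ and $\beta\sim a_{i+1}$, where $a_{i+1}\geq t$.

If $u>\alpha$, then $f(x_0)\geq f(a_0)$, and~\eqref{eq:T} gives
$$
\nu(x)-\nu(a)\geq\mu\bigl(T(\alpha+1)-T(\alpha)-T(\beta)\bigr)=\mu\bigl(\alpha+1-T(\beta)\bigr)>0,
$$
a contradiction. Hence $u<\alpha$. In particular $x_0\leq a_0$, so $f(x_0)\leq f(a_0)$. The equation $\nu(x)=\nu(a)$ now yields
\begin{equation}\label{eq:uv}
T(u)+T(v)\geq\sum_{j\geq i}T(x_j+\kappa)\geq T(\alpha).
\end{equation}
It follows that $v^2\geq T(v)\geq T(\alpha)-T(\alpha-1)=\alpha$. Since $x$ is weakly decreasing, we also have $v\leq Nu$, and therefore $u\geq1$.

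By~\eqref{eq:T} and~\eqref{eq:uv}, we have $T(u+v)-T(\alpha)\geq uv>0$. The left side is a sum of $u+v-\alpha$ integers, each at most $u+v\leq(N+1)u$. Thus $u+v-\alpha\geq v/(N+1)$, and
$$
|x|-|a|=u+v-\alpha-\beta\geq\frac{\sqrt\alpha}{N+1}-\beta\geq t
$$
for large $t$. The thresholds on $t$ do not depend on $x$, so~\eqref{eq:claim} is proved.

By~\eqref{eq:claim}, the sum defining $\theta(\nu(a))$ has at most $(a_0+1)^{N+1}$ terms. In each of them $|F(x)|$ is bounded by a fixed polynomial in $a_0$, and $a_0$ is a polynomial in $t$. Moreover, for $x\neq a$ the exponent of $2$ in $w(x)$ is at most $(N+1)a_0-|a|-t$. So there is a constant $C$ such that
$$
\theta(\nu(a))=2^{(N+1)a_0-|a|}\bigl(-1+O(t^C2^{-t})\bigr).
$$
This is negative for all large $t$, and $\nu(a)\to\infty$.
\end{proof}

\subsection{A signed digraph}
By a {\em signed digraph} we mean a finite directed graph, with loops and multiple edges allowed, that has a {\em root} with no incoming edges and two {\em sinks} $z_+,z_-$ with no outgoing edges. Each edge $e$ carries an integer label $\delta(e)\geq1$. All walks are understood to start at the root. A walk $\gamma$ is {\em complete} if it ends at $z_+$ or $z_-$, and then $\sgn(\gamma)$ is $1$ or $-1$ accordingly. The {\em word} of a walk is its sequence of labels.

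The next lemma is a standard fact about weighted automata (see~\cite{SaSo}).

\begin{lemma}\label{lem:aut}
Let $A_1,\ldots,A_p$ be square integer matrices of the same order, let $\mathbf a$ be an integer row vector, and let $\mathbf b$ be an integer column vector. There is a signed digraph with labels in $\{1,\ldots,p\}$ in which the signs of the complete walks with word $\delta_1\cdots\delta_k$ add up to $\mathbf aA_{\delta_1}\cdots A_{\delta_k}\mathbf b$, for every nonempty word.
\end{lemma}

\begin{proof}
Take the matrix indices and two further points $o,z$ as vertices. For each $\delta$, draw edges $o\to j$, $i\to j$, $i\to z$ and $o\to z$ with label $\delta$ and respective weights
$$
(\mathbf aA_\delta)_j,\qquad (A_\delta)_{ij},\qquad (A_\delta\mathbf b)_i,\qquad \mathbf aA_\delta\mathbf b.
$$
The required number is the total weight of the walks from $o$ to $z$ with the given word. Now rename $o$ as $o_+$, and split every other vertex $v$ into $v_+$ and $v_-$. Replace an edge $u\to v$ of weight $\omega\neq0$ by $|\omega|$ edges from each $u_\sigma$ to $v_{\sigma\sgn(\omega)}$, and discard the edges of weight $0$.
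\end{proof}

For a weakly increasing word $\delta_1\cdots\delta_k$ in the letters $1,\ldots,N+1$, put
$$
x_i=|\{j:\delta_j>i\}|\qquad(0\leq i\leq N).
$$
This identifies the nonempty words of this kind with the elements of $X$. The letters greater than $i$ occupy the last $x_i$ positions, so
\begin{equation}\label{eq:word}
k=x_0,\qquad\sum_{j=1}^k\delta_j=|x|,\qquad\sum_{j=1}^k(k+1-j)\delta_j=\sum_{i=0}^NT(x_i).
\end{equation}

\begin{lemma}\label{lem:AP}
There is a signed digraph $\A_P$ with labels in $\{1,\ldots,N+1\}$ such that the signs of the complete walks with a given word add up to $w(x)$ if the word corresponds to $x\in X$, and to $0$ if the word is not weakly increasing.
\end{lemma}

\begin{proof}
Let $W$ be the free abelian group of integer polynomials in $x_0,\ldots,x_N$ of degree at most $\deg F$. Consider the direct sum of $N+1$ copies of $W$, and write $(g,\epsilon)$ for the polynomial $g$ in the copy numbered $\epsilon$. Define a linear map by $(g,\epsilon)A_\delta=0$ for $\delta<\epsilon$, and
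$$
(g,\epsilon)A_\delta=\bigl(2^{N+1-\delta}\,g(x_0+1,\ldots,x_{\delta-1}+1,x_\delta,\ldots,x_N),\ \delta\bigr)\quad\text{for }\delta\geq\epsilon.
$$
Apply Lemma~\ref{lem:aut} with $\mathbf a=(F,1)$, taking for $\mathbf b$ evaluation at the origin on every copy. A word with a descent gives $0$. By~\eqref{eq:word}, the word of $x$ gives $2^{(N+1)x_0-|x|}F(x)$.
\end{proof}

\subsection{A code for walks}
From now on we list the parts of a partition in {\em increasing} order. Number the edges of a signed digraph by $1,\ldots,K$, and choose positive integers $D,c,M$ with
\begin{equation}\label{eq:cM}
D(K+1)<c<M-D(K+1).
\end{equation}
The {\em code} of a walk $\gamma=e_1\cdots e_k$ is the partition $t(\gamma)=(t_1,\ldots,t_{2k})$ given by
\begin{equation}\label{eq:code}
t_{2j-1}=M\bigl(\delta(e_1)+\cdots+\delta(e_j)\bigr)+c-De_j,\qquad t_{2j}=t_{2j-1}+2De_j.
\end{equation}
Consecutive parts differ by at least $2D$. The $2K$ numbers $c\pm De$ are distinct and nonzero modulo $M$, so the residue of a part reveals the edge that it comes from. In particular, different walks have different codes. We have
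$$
|t(\gamma)|=2ck+2M\sum_{j=1}^k(k+1-j)\delta(e_j).
$$
For the digraph $\A_P$, Lemma~\ref{lem:AP} and~\eqref{eq:word} therefore give
\begin{equation}\label{eq:theta}
\sum_{\gamma\text{ complete}}\sgn(\gamma)\,q^{|t(\gamma)|}=\sum_n\theta(n)q^n,
\end{equation}
where $\theta$ is the function of Proposition~\ref{prop:key} with $\mu=2M$, $\kappa=0$ and $f(k)=2ck$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:3}

In view of~\eqref{eq:theta}, we want to start from a family counted by $p_S(n)$, remove one partition for each walk ending at $z_-$, and add one for each walk ending at $z_+$. A gap system sees only two consecutive parts at a time, so it cannot tell whether all the smaller parts form a code. We will record this information in residue classes that the family does not use.

\subsection{A product side with unused residues}

\begin{lemma}\label{lem:base}
There are an integer $m\geq2$, a splitting of $\Z/m\Z$ into disjoint nonempty sets $U$ and $V$, and a family $\B$ of partitions, with the following properties.
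\begin{enumerate}
\item The family $\B$ has exactly $p_S(n)$ members of size $n$.
\item A partition is in $\B$ if and only if its parts have residues in $V$ and it avoids certain pairs of consecutive parts. The two parts in a forbidden pair differ by at most $1$, and the set of forbidden pairs has period $m$.
\item Some $s\in V$ lies in the subgroup $\langle U\rangle$ generated by $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $m$ be a period of $S$, let $V$ be its set of residues, and forbid no pairs. If (3) fails, then $U$ is a subgroup, so $S$ consists of the nonmultiples of some $g\geq2$.

In that case, allow also the parts $t\equiv g\pmod{4g}$, and for each such $t$ forbid the pair $(\lfloor t/2\rfloor,\lceil t/2\rceil)$. These pairs consist of nonmultiples of $g$ and are mutually disjoint. A partition contains such a pair as a submultiset exactly when it contains it as two consecutive parts. Splitting every new part $t$ into its pair is therefore a bijection onto the partitions with parts in $S$. Its inverse merges as many pairs as possible. (This is the familiar equivalence behind the theorems of Glaisher and Wilf~\cite{Wilf}.) Now $m=4g$ and $U=\{0,2g,3g\}$, and $s=g$ satisfies (3).
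\end{proof}

For example, if $S$ is the set of odd numbers, then the members of $\B$ of size $6$ are $(1,5)$, $(3,3)$, $(1,2,3)$ and $(2,2,2)$.

Call a positive integer {\em ordinary} if its residue modulo $m$ lies in $V$, and {\em marked} if it lies in $U$.

\subsection{A size-preserving rewriting}
We make three choices, in the following order.

{\em Offsets.} Fix $u\in U$. Choose distinct positive integers $\psi_1,\ldots,\psi_{m-1}$ congruent to $u-s$ modulo $m$, and set
$$
\psi_0=-(\psi_1+\cdots+\psi_{m-1}).
$$
Then $\psi_0$ is negative and is also congruent to $u-s$. Repeat this with larger numbers to obtain $\psi_0',\ldots,\psi_{m-1}'$, so that all $2m$ offsets are distinct. Subscripts of offsets are read modulo $m$.

{\em Chains.} Choose a positive integer $t_0\equiv s\pmod m$ and pairwise disjoint finite sets $C_j,C_j'$ $(0\leq j<m)$ of marked integers, each with at least two elements, such that
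\begin{equation}\label{eq:chain}
\sum_{g\in C_j}g=t_0-\sum_{i=0}^{j-1}\psi_i\qquad\text{and}\qquad\sum_{g\in C'_j}g=t_0-\sum_{i=0}^{j-1}\psi'_i.
\end{equation}
We call these sets, listed increasingly, the {\em chains}. To see that they exist, note that each right side lies in the finite group $\langle U\rangle$ modulo $m$. It is thus a sum of residues from $U$, and adding $m$ copies of $u$ ensures that there are at least two summands. For one chain after another, represent all summands but one by new positive integers. The last element is then forced to be $t_0$ minus a constant, and we choose the representatives so that these $2m$ constants are distinct. Any sufficiently large $t_0\equiv s$ now works.

{\em The code.} In the code for $\A_P$, let $D$ be a multiple of $m$ that exceeds twice the absolute value of every offset. Take $c\equiv s\pmod m$ so large that $c-D(K+1)$ exceeds $t_0$ and all elements of the chains. Finally, let $M$ be a multiple of $m$ satisfying~\eqref{eq:cM}.

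\smallskip
Let $\T$ be the set of sequences $(t_0,t_1,\ldots,t_l)$, with $l\geq0$, in which $(t_1,\ldots,t_l)$ is an initial segment of the code of a walk. All their parts are congruent to $s$ modulo $m$ and differ by more than $1$, so $\T\subseteq\B$. Call $t'$ a {\em successor} of $t_l$ if $(t_0,\ldots,t_l,t')\in\T$. By~\eqref{eq:code}, the possible values of $t'-t_l$ form a finite set that depends only on $t_l$ modulo $M$.

For $\tau=(t_0,\ldots,t_l)\in\T$, define
$$
\Phi(\tau)=(C_{l\bmod m},\ t_1+\psi_{l-1},\ t_2+\psi_{l-2},\ \ldots,\ t_l+\psi_0).
$$
Define $\Phi'(\tau)$ in the same way from the primed chains and offsets. Both are increasing sequences of marked integers. Any $m$ consecutive offsets add up to $0$, so~\eqref{eq:chain} gives
\begin{equation}\label{eq:size}
|\Phi(\tau)|=|\Phi'(\tau)|=|\tau|.
\end{equation}

\begin{example}
For parts congruent to $\pm1$ modulo $5$, take $s=1$, $u=2$ and $(\psi_0,\ldots,\psi_4)=(-34,1,6,11,16)$. Then
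$$
\Phi(t_0,t_1,t_2,t_3)=(C_3,\ t_1+6,\ t_2+1,\ t_3-34),
$$
where $C_3$ has sum $t_0+27$. The last three parts are congruent to $2$ modulo $5$.
\end{example}

We say that a part $t+\psi_i$ or $t+\psi_i'$ {\em stands for} $t$ and has {\em phase} $i\in\Z/m\Z$. The last element of $C_j$ or $C_j'$ stands for $t_0$ and has phase $j$.

By our choices, the elements of the chains and the numbers $c\pm De+\psi_i$ and $c\pm De+\psi_i'$ are all distinct and lie in $(0,M)$. So the residue modulo $M$ of a part of $\Phi(\tau)$ or $\Phi'(\tau)$ determines whether that part is primed, and its place in a chain if it belongs to one. If the part stands for $t$, its residue also determines its phase, its difference from $t$, and the residue of $t$. In particular, $\Phi$ and $\Phi'$ are injective and have disjoint images.

\subsection{The gap system}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Call a part of a code {\em $+$-terminal} (resp.~{\em $-$-terminal}) if it is congruent to $c+De$ modulo $M$ for an edge $e$ that ends at $z_+$ (resp.~$z_-$). Define a family of partitions, read in increasing order, by the following rules.
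\begin{enumerate}
\item[(a)] The smallest part is an ordinary integer other than $t_0$, or the first element of a chain.
\item[(b)] An ordinary part may be followed by exactly those parts that may follow it in $\B$.
\item[(c)] An element of a chain other than the last may be followed only by the next element of that chain.
\item[(d)] An unprimed part of phase $i$ that stands for $t$ may be followed by $t'+\psi_{i-1}$, for any successor $t'$ of $t$. If $i=0$, it may instead be followed by any ordinary part that may follow $t$ in $\B$ and is not a successor of $t$.
\item[(e)] A primed part of phase $i$ that stands for $t$ may be followed only by $t'+\psi'_{i-1}$, for a successor $t'$ of $t$.
\item[(f)] The largest part is ordinary or has phase $0$. If it has phase $0$ and is unprimed, it must not stand for a $-$-terminal part. If it is primed, it must stand for a $+$-terminal part.
\end{enumerate}
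A part of phase $0$ is smaller than the number it stands for, so the second option in (d) respects the order of the parts.

We first check that these rules define a gap system. Rule (f) concerns only a residue modulo $M$. Rules (b)--(e) concern only the residues and the difference of two consecutive parts. For fixed residues, the sufficiently large differences in the appropriate class are either all allowed or all forbidden. The same holds for the smallest part in rule (a).

Now pass to a multiple $M'$ of $M$ that exceeds all these thresholds. For fixed residues modulo $M'$, the possible differences are $d_0,d_0+M',d_0+2M',\ldots$, and all but the first have the same status. The allowed ones are therefore cut out by an interval, and likewise for the smallest part. This gives a gap system $\G$ with modulus $M'$.

We next count its admissible partitions. A member of $\B$ with smallest part $t_0$ factors uniquely as $\tau\pi$, where $\tau$ is its longest initial segment in $\T$ and $\pi$ may be empty. The phase drops by one at each step in (d) and (e), and a run of marked parts can end only at phase $0$. Hence the admissible partitions form three disjoint classes:
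\begin{enumerate}
\item[(i)] the nonempty members of $\B$ whose smallest part is not $t_0$;
\item[(ii)] the partitions $\Phi(\tau)\pi$, with $\tau\pi$ as above, except when $\pi$ is empty and $\tau=(t_0,t(\gamma))$ for a walk $\gamma$ ending at $z_-$;
\item[(iii)] the partitions $\Phi'(t_0,t(\gamma))$, for walks $\gamma$ ending at $z_+$.
\end{enumerate}
In (ii), the marked parts determine $\tau$ and the ordinary parts form $\pi$, so nothing is counted twice. By~\eqref{eq:size} and~\eqref{eq:theta},
\begin{equation}\label{eq:final}
q_\G(n)=p_S(n)+\theta(n-t_0)\qquad(n\geq1).
\end{equation}
Both assertions now follow from Proposition~\ref{prop:key}. Exchanging $z_+$ and $z_-$ replaces $\theta$ by $-\theta$, which gives the reversed inequalities.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:main}}]
By Theorem~\ref{thm:main}, an algorithm for either problem in (1) would decide whether $P$ has an integer zero. A computable bound in (2) would reduce~\eqref{eq:alder} to a finite check, contrary to (1).

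For (3), a false instance of~\eqref{eq:alder} is refuted by a finite computation, so by consistency it has no proof in ZFC. If every true instance had a proof, then searching simultaneously for a proof and a counterexample would contradict (1).

For (4), apply Theorem~\ref{thm:main} to a polynomial that has no integer zero if and only if the Riemann hypothesis holds. Such a polynomial can be constructed effectively~\cite{DMR}. (Nonnegative unknowns are replaced by sums of four squares.)
\end{proof}

\section{Proofs of Theorems~\ref{thm:min}, \ref{thm:per} and~\ref{thm:joint}}\label{sec:4}

\subsection{Lower bounds only}
Without upper bounds, the gaps in a code can be stretched. We cancel the stretched codes by inclusion-exclusion.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:min}}]
Form a digraph $\A'$ with vertices $(v,\sigma)$, where $v$ is a vertex of $\A_P$ and $\sigma=\pm$. For every edge $u\to v$ of $\A_P$ with label $\delta$, every $\sigma$ and all $i,j\in\{0,1\}$, draw an edge
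$$
e:(u,\sigma)\to\bigl(v,(-1)^{i+j}\sigma\bigr)
$$
with two labels $\alpha(e)=\delta+i$ and $\beta(e)=j$. The root is $(o,+)$, where $o$ is the root of $\A_P$. Merge $(z_+,+)$ and $(z_-,-)$ into a new sink $z_+$, and merge $(z_+,-)$ and $(z_-,+)$ into a new sink $z_-$. Number the edges of $\A'$, and choose $c$ and $M$ satisfying~\eqref{eq:cM} for $\A'$ with $D=1$.

Consider the minimal-difference system whose only nonempty intervals are
\begin{align*}
I(c-e)&=[M\alpha(e)+c-e,\infty)&&\text{if $e$ starts at the root},\\
I(c+e,c-e)&=[M\beta(e)+2e,\infty)&&\text{for every edge $e$},\\
I(c-e',c+e)&=[M\alpha(e')-e'-e,\infty)&&\text{if $e'$ starts where $e$ ends}.
\end{align*}
Obtain $\G_\pm$ from it by making $I(c+e,c-e)$ empty for every edge $e$ that ends at $z_\mp$.

The residues of an admissible partition form an initial segment of a sequence
$$
c-e_1,\ c+e_1,\ \ldots,\ c-e_k,\ c+e_k,
$$
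where $e_1\cdots e_k$ is a walk in $\A'$. The two systems admit the same partitions, apart from those whose residues form the whole sequence of a complete walk. These are admitted only by the system that has the sign of the walk.

Fix a complete walk $\gamma$ of $\A_P$ with $k$ edges, and let $t(\gamma)$ be its code for the present $c$ and $M$. Its lifts to $\A'$ correspond to the sequences
$$
(\epsilon_1,\ldots,\epsilon_{2k})=(i_1,j_1,\ldots,i_k,j_k)\in\{0,1\}^{2k}.
$$
Such a lift has sign $\sgn(\gamma)(-1)^{\epsilon_1+\cdots+\epsilon_{2k}}$. Count the smallest part as the first gap. Enlarging the $l$-th gap by $M$ then adds $M(2k+1-l)$ to the size, so the partitions belonging to this lift have generating function
$$
q^{|t(\gamma)|}\prod_{l=1}^{2k}\frac{q^{M(2k+1-l)\epsilon_l}}{1-q^{M(2k+1-l)}}.
$$
The signed sum over all lifts is $\sgn(\gamma)q^{|t(\gamma)|}$. By~\eqref{eq:theta}, we obtain $q_{\G_+}(n)-q_{\G_-}(n)=\theta(n)$. By Proposition~\ref{prop:key}, this is nonnegative for all $n$ if and only if $P$ has no integer zero.
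\end{proof}

\subsection{Counting by perimeter}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:per}}]
The perimeter is obtained by starting with the smallest part and adding $d+1$ for each difference $d$ between consecutive parts. For a gap system $\G$, define a matrix $B$ and a column vector $\mathbf v$ by
$$
B_{a,b}=\sum_{\substack{d\in I(a,b)\\ d\equiv a-b}}y^{d+1},\qquad \mathbf v_a=\sum_{\substack{d\in I(a)\\ d\equiv a}}y^d,
$$
with congruences taken modulo $M$. Then
$$
\sum_{n\geq1}h_\G(n)y^n=\sum_{a\in R}\bigl((1-B)^{-1}\mathbf v\bigr)_a.
$$
This is a computable quotient of integer polynomials whose denominator has constant term $1$. Equality of two such functions is decidable. Also, $h_{\G_+}(n)-h_{\G_-}(n)$ satisfies a computable integer linear recurrence beyond a computable index. The inequality problem thus reduces to the Positivity Problem.

Conversely, an integer linear recurrence sequence can be written as $u_k=\mathbf aA^k\mathbf b$ for $k\geq0$. Lemma~\ref{lem:aut} gives a signed digraph, with all labels equal to $1$, in which the signs of the complete walks of length $k\geq1$ add up to $u_k$.

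Let $\G_\pm$ admit all nonempty initial segments of codes. Let it also admit the code of each walk ending at $z_\pm$, followed by the next multiple of $M$ as one further part. These are gap systems with $R=\Z/M\Z$ in which each interval has at most one element. For a walk of length $k$, the extended code has $2k+1$ parts and largest part $M(k+1)$. Hence
$$
\sum_{n\geq1}\bigl(h_{\G_+}(n)-h_{\G_-}(n)\bigr)y^n=\sum_{k\geq1}u_k\,y^{(M+2)k+M}.
$$
Since $u_0$ can be checked separately, this is the opposite reduction.
\end{proof}

\subsection{Counting by size and perimeter}
With finite minimal differences, a walk may be followed by arbitrary larger parts. We match these continuations by a bijection that changes the perimeter only when there is no continuation.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:joint}}]
Enlarge $\A_P$ to a digraph $\A^+$ as follows, each new edge leading to a new vertex.
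\begin{itemize}
\item At each of $z_+$ and $z_-$, attach two outgoing edges labeled $1$ and $2$.
\item Continue the edge labeled $2$ from $z_+$ by an edge labeled $0$.
\item Continue the edge labeled $1$ from $z_-$ by an edge labeled $2$.
\end{itemize}
Call the last two edges {\em final}. Construct $\A^-$ from a second copy of $\A_P$ in the same way, with the roles of $z_+$ and $z_-$ exchanged.

The colors are the edges of the disjoint union of $\A^+$ and $\A^-$. Put $L=N+3$, and let $\chi(e)$ be $1$ if $\delta(e)=0$ and $0$ otherwise. Define
\begin{align*}
E(e',e)&=\begin{cases}L+\delta(e'),&\text{if $e'$ starts where $e$ ends};\\ L+\delta(e')+1+\chi(e),&\text{otherwise},\end{cases}\\
b_\pm(e')&=\begin{cases}L+\delta(e'),&\text{if $e'$ starts at the root of $\A^\pm$};\\ L+\delta(e')+1,&\text{otherwise}.\end{cases}
\end{align*}
All these numbers lie between $L$ and $2L$.

Read a colored partition allowed by $(E,b_\pm)$ in increasing order. Its {\em stem} is the longest initial segment in which every part, of color $e$ say, exceeds the previous part by exactly $L+\delta(e)$. Here the part before the first is taken to be $0$. The stems correspond bijectively to the walks in $\A^\pm$, including the empty walk.

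If a stem ends with a part $t$ of color $e$, define its {\em reach} to be $\rho=t+\chi(e)$. The empty stem has reach $0$. The parts after the stem must satisfy the difference conditions among themselves. Their only other constraint is that the smallest of them, of color $e'$ say, is at least $\rho+L+\delta(e')+1$. Thus the possible continuations of a stem depend only on its reach.

We now match the stems for $b_+$ with those for $b_-$. A walk with no final edge is matched with its copy in the other digraph, which has the same parts and the same reach. Every other walk consists of a complete walk $\gamma$ of $\A_P$ followed by the labels $2,0$ or $1,2$. For a given $\gamma$, one of these two walks lies in $\A^+$ and the other lies in $\A^-$, and we match them. If $\gamma$ ends with the part $t$, their last two parts are respectively
$$
(t+L+2,\ t+2L+2)\qquad\text{and}\qquad(t+L+1,\ t+2L+3).
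$$
The two stems have the same size, the same number of parts and the same reach $t+2L+3$.

Keeping the continuation fixed, we obtain a size-preserving bijection between the two families. It preserves the perimeter unless the stem has a final edge and the continuation is empty. In that case the partition ending with the labels $2,0$ has some size $n(\gamma)$ and perimeter $h(\gamma)$, while its partner has perimeter $h(\gamma)+1$. The former belongs to the family of $b_+$ exactly when $\sgn(\gamma)=1$. Therefore
\begin{equation}\label{eq:joint}
q_{E,b_+}(n,h)-q_{E,b_-}(n,h)=\sum_{\gamma:\ n(\gamma)=n,\ h(\gamma)=h}\sgn(\gamma).
\end{equation}

Both $n(\gamma)$ and $h(\gamma)$ depend only on the word of $\gamma$. By Lemma~\ref{lem:AP}, the right side of~\eqref{eq:joint} is a sum of values $w(x)$. It is thus nonnegative if $P$ has no integer zero.

If the word of $\gamma$ corresponds to $x\in X$, then~\eqref{eq:word} gives $t=Lx_0+|x|$ and
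$$
n(\gamma)=LT(x_0)+\sum_{i=0}^NT(x_i)+2t+3L+4=f(x_0)+\sum_{i=0}^NT(x_i+2),
$$
where $f(k)=LT(k)+2Lk+3L+4-3(N+1)$. The sum of~\eqref{eq:joint} over all $h$ is therefore the number $\theta(n)$ of Proposition~\ref{prop:key}, with $\mu=1$ and $\kappa=2$. If $P$ has an integer zero, this sum is negative for some $n$, and so is one of its terms. Hence the inequality of the theorem holds if and only if $P$ has no integer zero.
\end{proof}

\section{Further remarks}\label{sec:5}

We close with one observation and two questions that our results leave open.
\begin{enumerate}
\item The tuples that contribute to~\eqref{eq:final} satisfy $Mx_0^2\leq n$, so
$$
|q_\G(n)-p_S(n)|=O\bigl(n^{C}\,2^{N\sqrt{n/M}}\bigr)
$$
for a constant $C$. The modulus $M$ may be taken as large as we like. For any fixed $\varepsilon>0$, the problem~\eqref{eq:alder} therefore stays undecidable among systems with $q_\G(n)=p_S(n)+O(e^{\varepsilon\sqrt n})$.

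\item The systems in Theorems~\ref{thm:main} and~\ref{thm:min} forbid some pairs of residues to be adjacent, however large the gap. Theorem~\ref{thm:joint} avoids this, but it uses colors and a bound on the perimeter. We have not settled the comparison by size alone when all minimal differences are finite, nor the corresponding problem for Andrews' linked partition ideals~\cite{An74}. Is it decidable?

\item Proposition~\ref{prop:key} detects a solution through the sign of a coefficient, and it gives no information about identities. Theorem~\ref{thm:per} decides all perimeter identities between gap systems, Theorem~\ref{thm:FT} for each given $d$ among them. Is there an algorithm that decides whether $q_\G(n)=p_S(n)$ for all $n$?
\end{enumerate}

\end{document}
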